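\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{lemma}{\bf Lemma}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent\textbf{#1} }{\ \rule{0.5em}{0.5em}\par\medskip}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\stage}[1]{\par\smallskip\noindent\emph{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}
\title{The Number of Prizes in Robust Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine the fine structure of the prize schedule that maximizes worst-case effort in a tournament of $n$ agents when only an entropy bound on noise is known. The schedule awards asymptotically $(81\pi^2/128)^{1/3}n^{2/3}\approx1.84\,n^{2/3}$ distinct prizes. Away from the extreme ranks, it consists of pools of equally paid ranks, with at most one rank between neighboring pools. We find the size of these pools explicitly; near rank $r$, for $1\ll r\ll n$, it is asymptotic to $(8\pi^2r/3)^{1/3}$. Normalized prizes differ from the logarithmic profile by $O(r^{-2/3})$ at every rank, and this order is sharp. One entropy threshold supports a symmetric equilibrium in tournaments of all sizes.
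\bigskip

\noindent\textbf{Keywords}: robust tournament design, prize allocation, pooling

\noindent\textbf{JEL codes}: C72, D82, D86, M52
\end{abstract}

\section{Introduction}

Large contests rarely pay a different amount to every rank. Sales contests and sports events typically sort participants into brackets and pay the same prize throughout a bracket. How many brackets should there be, and how wide? We answer these questions for a principal who does not know the distribution of noise.

The setting is the robust tournament of \citet{DR}, henceforth DR. The principal divides a fixed budget among $n$ ranks so as to maximize effort under the least favorable noise satisfying an entropy bound. DR prove that the solution is unique, pays every rank but the last, and has a distinct first prize (their Proposition 2). They also prove that, at any fixed interior percentile, normalized prizes converge to a logarithmic profile (their Proposition 3). The limit is strictly decreasing, yet their computed schedules contain runs of equal prizes. They establish such a tie for $n=4$. Their results do not say whether ties persist in large tournaments, how many prizes there are, or how fast the schedule converges.

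We show that ties are pervasive and follow an explicit law. The number of distinct prizes is asymptotic to $(81\pi^2/128)^{1/3}n^{2/3}$. Half of these prizes go to long pools of ranks, and the other half to single ranks placed between two pools. We find the asymptotic size of each pool, excluding only the first few ranks and a vanishing fraction of ranks at the bottom. We also strengthen both parts of DR's convergence result. For prizes, we obtain an error bound of the optimal order that holds at all ranks, including the first. For the worst-case hazard rate, we obtain the exact exponent of its approach to a constant. Finally, DR's equilibrium condition requires the entropy bound to grow with $n$. We show that a fixed bound suffices for symmetric equilibria.

\paragraph{Related literature} In the model of \citet{LR} with known noise, it is optimal to award a number of equal top prizes \citep{DR20}. The growing number of prize levels found here is therefore due to ambiguity.

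The closest mathematical work concerns a different problem, the optimal input of a Gaussian channel with peak amplitude $A$. \citet{AM} argued heuristically that it has order $A^{4/3}$ mass points, and \citet{FBD} proved a lower bound of this order. \citet{Li} and \citet{FZGW} obtained the exact asymptotics. The mechanism that fixes our constant, a shift of half a period over two successive heat flows, is the one in \citet{Li}. An argument based on supporting slopes appears in \citet{FZGW}, and the counting of zeros in such problems goes back to \citet{DYPS}.

Those results do not cover the tournament. Both proofs of the exact law order the gaps between mass points by translating or reflecting the Gaussian kernel, and order statistics have no such symmetry. Our objective is also different, and ranks are integers, so there is no first-order condition for the location of a prize differential. The integer constraint turns out to double the number of prizes. We replace the ordering of gaps with a local argument from complex analysis. It uses the classical correspondence between positive measures and inner functions \citep[see][]{Pol}. We also use a monotonicity property of totally positive systems in the spirit of \citet{BJP}.

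\bigskip

Section \ref{sec:model} recalls the model, Section \ref{sec:results} presents the results, and Section \ref{sec:concl} concludes. The proofs are in the appendix.

\section{The model and preliminaries}
\label{sec:model}

\paragraph{The environment} Each of $n\ge2$ risk neutral agents chooses effort $x\ge0$ at a twice continuously differentiable cost $c(x)$, with $c(0)=c'(0)=0$ and $c''\ge c_0>0$. Output is effort plus i.i.d.\ noise with cdf $F$, density $f$, and entropy $H[F]\le\bar H$. Rank $r$ receives $v_r$, where $v_1\ge\dots\ge v_n=0$ and $\sum_rv_r=1$. Let $N=n-1$. The budget shares $p_r=r(v_r-v_{r+1})$, $r=1,\dots,N$, form a probability vector ${\bf p}$.

Let $h(u)$ be the hazard rate of noise at the point that is exceeded with probability $u$ (DR use $z=1-u$). Effort in a symmetric equilibrium satisfies
\begin{equation}
\label{foc}
c'(x)=\frac1n\int_0^1h(u)g(u;{\bf p})\dd u,\qquad g(u;{\bf p})=n\sum_{r=1}^Np_rb_r(u),
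\end{equation}
where $b_r(u)=\binom Nru^r(1-u)^{N-r}$. The function $g(\cdot;{\bf p})$ is a probability density.

\paragraph{Robust prizes} We use the following facts from DR (Lemma 3, and Proposition 2 with its proof). Under the entropy bound, the least value of the integral in (\ref{foc}) is $\lambda({\bf p})=\exp[1-\bar H+\int_0^1\log g(u;{\bf p})\dd u]$, attained at $h=\lambda({\bf p})/g(\cdot;{\bf p})$. The \emph{robust prizes} ${\bf v}^*$ correspond to the unique solution ${\bf p}^*$ of
\begin{equation}
\label{program}
\max_{\bf p}\int_0^1\log g(u;{\bf p})\dd u.
\end{equation}
Write $g=g(\cdot;{\bf p}^*)$, $\lambda=\lambda({\bf p}^*)$, and $h^*=\lambda/g$. Then $p_1^*>0$, $p_N^*>0$, and
\begin{equation}
\label{KT}
n\int_0^1\frac{b_r(u)}{g(u)}\dd u\le1\quad(r=1,\dots,N),\qquad\text{with equality if }p_r^*>0.
\end{equation}

\section{Robust prizes in large finite tournaments}
\label{sec:results}

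\subsection{Pools and the number of prizes}

A \emph{pool} is a maximal set of two or more ranks that receive the same robust prize. Define
\[
k_{n,r}=\Big(3\pi\sqrt n\,\arcsin\sqrt{r/n}\Big)^{1/3},\qquad
\Lambda_{n,r}=\frac{2\pi}{k_{n,r}}\sqrt{\frac{r(n-r)}n}.
\]

\begin{proposition}
\label{prop:main}
(i) As $n\to\infty$, the number of distinct prizes in ${\bf v}^*$ is
\[
(1+o(1))\Big(\frac{81\pi^2}{128}\Big)^{1/3}n^{2/3},
\]
and the number of pools is asymptotically half as large.

\noindent(ii) Let $r\to\infty$ with $n-r\ge n/\log^5n$. Then rank $r$ eventually belongs to a pool or is the only rank between two pools. Each of these pools contains $(1+o(1))\Lambda_{n,r}$ ranks.
\end{proposition}

Part (ii) allows $r$ to grow arbitrarily slowly with $n$. For $r=o(n)$, we have $\Lambda_{n,r}\sim(8\pi^2r/3)^{1/3}$, so pools near the top have a size that does not depend on the size of the tournament.

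The following heuristic explains the formula. The principal would like $g$ to be constant, but $g(0)=0$ for every schedule. She compensates with a large first differential, which overshoots, and the resulting ripple in $g$ travels down the ranking. Measure distance $\xi$ from the top in standard deviations of the local order statistic. Differentials spaced $2\pi/k$ apart produce a ripple of amplitude about $e^{-k^2/2}$. The marginal value of a differential, the left side of (\ref{KT}), is obtained by smoothing $1/g$ once more. It has to peak where the differentials are, although $1/g$ is low where $g$ is high. Thus, the two smoothings must displace the ripple by half a period. A ripple whose amplitude decays at rate $kk'$ is displaced by $kk'$ in each smoothing. Hence $2kk'=\pi/k$, or $k^3=3\pi\xi/2$. The ideal position of a differential is typically not an integer, so the principal splits it between two adjacent ranks. This creates the single ranks between pools.

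\subsection{The speed of convergence}

\begin{proposition}
\label{prop:rate}
(i) There is an absolute constant $C$ such that
\[
\Big|nv_r^*-\log\frac nr\Big|\le Cr^{-2/3}\qquad\text{for all }n\ge2\text{ and }1\le r\le n.
\]
The order is sharp: every pool contained in $[C,n/2]$ has a rank $r$ at which the left side is at least $r^{-2/3}/C$.

\noindent(ii) Let $r\to\infty$ with $n-r\ge n/\log^5n$. Then
\[
\max_{|nu-r|\le\sqrt{r(n-r)/n}}\Big|\frac{h^*(u)}\lambda-1\Big|=\exp\Big[-\Big(\frac12+o(1)\Big)k_{n,r}^2\Big].
\]
\end{proposition}

In particular, the winner receives the share $(\log n+O(1))/n$ of the budget. At interior percentiles, normalized prizes converge at rate $n^{-2/3}$, while the worst-case hazard is constant up to an error exponentially small in $n^{1/3}$.

\subsection{Equilibrium implementation}

DR restrict noise by the condition $(n-1)\|f\|_\infty{\rm TV}(f)<c_0$, where ${\rm TV}$ is total variation on the real line. For a fixed $\bar H$, no distribution satisfies it once $n$ is large. Our estimates allow us to use instead
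\[
\mathcal F(\bar H)=\{F:H[F]\le\bar H,\ C_1\|f\|_\infty{\rm TV}(f)<c_0\},
\]
with an absolute constant $C_1$. Let $F^*$ be the distribution with interval support and hazard $h^*$, and let $c'(x^*)=\lambda/n$.

\begin{proposition}
\label{prop:impl}
There are an absolute constant $C_1$ and a threshold $\bar H_*$, depending only on $c_0$, such that for all $\bar H>\bar H_*$ and all $n\ge2$:

\noindent(i) for each $F\in\mathcal F(\bar H)$, prizes ${\bf v}^*$ induce exactly one symmetric pure-strategy equilibrium, and its effort is at least $x^*$;

\noindent(ii) $F^*\in\mathcal F(\bar H)$, and under $F^*$ no prize schedule has a symmetric pure-strategy equilibrium with effort above $x^*$.
\end{proposition}

DR's stronger restriction also excludes asymmetric equilibria. We make no such claim for $\mathcal F(\bar H)$.

\section{Conclusions}
\label{sec:concl}

The logarithmic schedule describes the level of robust prizes accurately, but it conceals how coarse they are. The exact optimum uses about $1.84\,n^{2/3}$ prize levels and places almost all agents in pools of predictable size. Brackets thus arise without any preference for simplicity. We have not determined the exact pattern of ties among the first few ranks, or the pool sizes among the last $n/\log^5n$ ranks. Neither affects the leading term of the count.

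\appendix
\section*{Appendix A. Proofs}
\setcounter{equation}{0}\renewcommand\theequation{A\arabic{equation}}
\renewcommand{\thelemma}{A\arabic{lemma}}

\subsection*{A.1 Local coordinates and the count of zeros}

The letters $C$ and $c$ denote positive constants that may change from line to line. Put
\[
a_0=0,\quad a_r=np_r^*,\quad\alpha_r=a_r-1,\quad D=g-1=\sum_{r=0}^N\alpha_rb_r,\quad\sigma(u)=\sqrt{Nu(1-u)}.
\]
Rank $r$ is \emph{active} if $a_r>0$, and a \emph{step} is a maximal run of consecutive active ranks. The number of distinct positive prizes is the number of active ranks. Successive steps enclose exactly one pool, and every pool arises in this way.

Extend $b_\rho$ to complex $\rho$ by the gamma function, and let
\[
s(\rho)=n\int_0^1b_\rho(u)\frac{D(u)}{g(u)}\dd u,\qquad0<\Re\rho<N+1.
\]
By (\ref{KT}), $s(r)\ge0$ for $r=1,\dots,N$, and $s(r)=0$ at active ranks.

Given $u_0$ with $\sigma=\sigma(u_0)\ge1$, introduce coordinates $\theta$ and $x$ by
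\[
\rho=Nu_0+\sigma\theta,\qquad\frac u{1-u}=\frac{u_0}{1-u_0}e^{x/\sigma}.
\]
Let $\theta_r$ correspond to $\rho=r$. Let $\phi_t$ be the centered normal density with variance $t$, and $\phi=\phi_1$. Then, exactly,
\[
b_\rho(u)=\sigma^{-1}\phi(x-\theta)e^{B(\theta)-A(x)},
\]
where $A(x)=N\log(1-u_0+u_0e^{x/\sigma})-Nu_0x/\sigma-x^2/2$ and $e^{B(\theta)}=\sigma b_\rho(u_0)/\phi(\theta)$. For complex $|z|\le\sigma/2$, the formulas of Taylor and Stirling give
\begin{equation}
\label{cubic}
A(z),\,B(z)=q(z)+O\Big(\frac{1+|z|}\sigma+\frac{|z|^4}{\sigma^2}\Big),\qquad q(z)=\frac{\gamma z^3}6,\quad\gamma=\frac{1-2u_0}\sigma.
\end{equation}
Regarding $D,g$ as functions of $x$ and $s$ as a function of $\theta$, define
\begin{align*}
\nu&=\sigma^{-1}\sum_r\alpha_re^{B(\theta_r)}\delta_{\theta_r},&G&=\phi*\nu=e^AD,\\
\Psi&=\frac{nu(1-u)}{\sigma^2}\,\frac{e^{-2A}G}g,&S&=\phi*\Psi=e^{-B}s.
\end{align*}
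Let $U(\cdot,t)=\phi_t*\nu$ for $0<t\le1$ and $U(\cdot,t)=\phi_{t-1}*\Psi$ for $1<t\le2$. For $t<2$, the last integral converges everywhere, since $\log|\Psi(x)|\le x^2/2+O(1+|x|)$ for fixed $n$. Gaussian integration gives
\begin{equation}
\label{back}
U(x,1-\tau)=\int G(x+iy)\phi_\tau(y)\dd y,\qquad U(x,2-\tau)=\int S(x+iy)\phi_\tau(y)\dd y
\end{equation}
for $0<\tau<1$ and $x$ in the domain of $S$.

\begin{lemma}
\label{lem:basic}
We have $g\le C$, $a_r\le C(1+\sigma(r/N))$, and $|D(u)|\le C\sigma(u)^{-1/3}$.
\end{lemma}

\begin{proof}
Equal budget shares give the density $\frac nN(1-(1-u)^N)$. By optimality,
\[
\int_0^1(g-1-\log g)\dd u\le\sum_{j\ge1}\frac1{j(Nj+1)}\le\frac2N.
\]
Since $g/(1-u)^N$ increases and $g/u^N$ does not increase, $g\ge g(u)/2$ on an interval of length $1/(4N)$ adjacent to any $u$. Hence $g\le C$ and $\int D^2\le C/N$. The bound on $a_r$ follows from $a_rb_r(r/N)\le C$. If $\sigma\ge1$, then at $x=0$,
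\[
\Big|\frac{\mathrm dg}{\mathrm dx}\Big|\le\sum_ra_rb_r(u_0)(e^{\theta_r}+e^{-\theta_r})\le\max g\sum_\pm e^{1/2+A(\pm1)}\le C.
\]
Thus, $|D|\ge|D(u_0)|/2$ on an interval of values of $u$ of length $c|D(u_0)|\sigma/N$, and $|D(u_0)|^3\sigma\le C$.
\end{proof}

Zeros are always counted with multiplicity. We use \emph{Descartes' rule} in the following form \citep{Kar}: the Laplace transform of a nonzero signed measure with $m$ sign changes has at most $m$ real zeros inside its interval of absolute convergence. It applies to Gaussian convolutions, and to the kernel $b_\rho(u)$ in either variable.

Let $V(r)$ be the number of sign changes in $\alpha_0,\dots,\alpha_r$, and $m=V(N)$. Let $Z(r)$ be the number of zeros of $s$ in $(0,r]$. Call $r\in\{1,\dots,N\}$ \emph{free} if $s(r)>0$, and call a maximal run of the other ranks in this set a \emph{cluster}. Free ranks have $\alpha_r=-1$.

\begin{lemma}
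\label{lem:count}
The function $s$ has exactly $m$ zeros in $(0,N+1)$. For every $r\le N$, we have $V(r)-1\le Z(r)\le V(r)$, and $Z(r)=V(r)-1$ if $r$ is free.
\end{lemma}

\begin{proof}
Descartes' rule, applied twice, allows at most $m$ zeros. Consider two free ranks separated by a cluster of size $l$. Between them, $Z$ and $V$ gain even numbers, $Z$ at least $l$ and $V$ at most $l+1$. So $Z$ gains at least as much as $V$. The same holds over an initial part of any cluster. From $0$ to the first free rank, $V$ gains at most one more than $Z$. Hence $Z\ge V-1$.

If $\alpha_N=0$, then $Z(N)\ge Z(N-1)+1\ge m$. Otherwise, $s(0+)=-\infty$, while the limit of $s$ at $N+1$ is $\alpha_N/a_N$. The number of zeros then has the parity of $m$, so it equals $m$.

Comparing gains to the right of a free rank $r$ now gives $Z(r)\le V(r)$. Since $Z(r)$ is odd and $V(r)$ is even, $Z(r)=V(r)-1$. From a rank in a cluster to the next free rank, $V$ gains at most one more than $Z$. If there is no next free rank, $V$ gains no more than $Z$. In both cases, $Z(r)\le V(r)$.
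\end{proof}

\begin{lemma}
\label{lem:path}
Let $x(t)$ be continuous, with $U(x(t),t)>0$ for $0<t\le2$. Suppose $x(t)=\theta_r$ for small $t$, where $\alpha_r>0$. Then $S$ has exactly $V(r)$ zeros to the left of $x(2)$.
\end{lemma}

\begin{proof}
For $t<2$, $U(\cdot,t)$ has at most $m$ zeros. It has at least $m$ sign changes, since otherwise $S$ would have fewer than $m$ zeros. So it has exactly $m$ zeros, all simple, and they move continuously. This includes $t=1$, because $G$ and $\Psi$ have the same sign. The number of zeros to the left of $x(t)$ is therefore constant. For small $t$, it equals $V(r)$, because $U(\theta_j,t)$ has the sign of $\alpha_j$ whenever $\alpha_j\ne0$.

If $\beta$ is a zero of $S$ of order $l$, then by (\ref{back}), $\tau^{-l/2}U(\beta+\sqrt\tau x,2-\tau)$ converges as $\tau\to0$ to a nonzero multiple of the $l$th Hermite polynomial. This polynomial has $l$ simple real zeros. Hence the $m$ zeros of $U(\cdot,t)$ converge to those of $S$.
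\end{proof}

\subsection*{A.2 Local structure}

Consider a sequence of triples $(n,u_0,k)$ with $k\to\infty$. Let $X=k\log^2k$. The letter $E$ denotes any positive quantity bounded by a fixed power of $\log k$, and $k^{o(1)}$ is used as an upper bound. We work with the hypotheses
\begin{itemize}
\item[(H1)] $k^3\le E\sigma$, and $|D|\le e^{-k^2/2+E}$ for $|x|\le X$;
\item[(H2)] $|D|\ge e^{-k^2/2-E}$ at $x=0$.
\end{itemize}
Write $z=x+iy$. Under (H1), for $|z|\le2X$, we have $|q|\le E$ and $|q'|\le E/k$, and the errors in (\ref{cubic}) are $O(E/k^2)$. The estimates below hold for $|x|\le cX$, where $c$ is reduced finitely many times. We often apply the maximum principle in a rectangle of length $\asymp X$ and height $O(k)$. Seen from its central part, the short sides have harmonic measure $O(e^{-c\log^2k})$ times the distance to the long sides. A bound polynomial in $k$ therefore suffices on the short sides.

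\begin{lemma}
\label{lem:gap}
Under (H1), there is $k'\in[k-E/k,k]$ such that every closed interval of length $2\pi/k'$ in $|\theta|\le cX$ contains an active rank. Moreover, $|\sum_{\theta_r\in I}\alpha_r|\le C\sigma/k$ for every interval $I\subset[-k,k]$.
\end{lemma}

\begin{proof}
Since $\phi*|\nu|\le e^A(g+1)$, we obtain the first of the bounds
\begin{equation}
\label{Gbound}
|G(z)|\le e^{y^2/2+E}\quad(y\in\mathbb R),\qquad|G(z)|\le e^{k|y|-k^2/2+E}\quad(|y|\le k).
\end{equation}
The second follows from (H1) and the maximum principle in $0\le y\le k$.

Let $\nu_1$ be the restriction of $\nu$ to $[-X,X]$, and $G_1=\phi*\nu_1$. For $\theta\ge X\ge x$, we have $\phi(\theta-x)\le e^{-(X-x)^2/2}\phi(\theta-X)$, and similarly on the left. Also, $\phi_t\le\phi$ outside $[-1,1]$ for $t\le1$. Thus, truncation changes $G(z)$ by at most $e^{y^2/2-cX^2}$, and $U(x,t)$, $t\le1$, by at most $e^{-cX^2}$. For $y>0$, define
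\begin{equation}
\label{Kdef}
K(z)=\frac i\pi\int\frac{e^{-(z-\theta)^2/2}}{z-\theta}\dd\nu_1(\theta)=2\int_0^\infty G_1(z-i\eta)\phi(\eta)\dd\eta,
\end{equation}
where we used $i/w=\int_0^\infty e^{i\eta w}\dd\eta$. Put
\[
M(z)=i\cot\big(\pi(Nu_0+\sigma z)\big)+e^{-B(z)}K(z),\qquad\Theta=\frac{M-1}{M+1}.
\]
The function $M$ extends meromorphically across the real axis and is purely imaginary on it. Its poles there are the active $\theta_r$, with residues $ia_r/(\pi\sigma)$. Splitting (\ref{Kdef}) at $\eta=y$ and $\eta=y+k$ and using (\ref{Gbound}) gives
\begin{equation}
\label{Mbound}
|K(z)|+|M(z)-1|\le e^{E-ky}(1+1/y),\qquad0<y\le k/5.
\end{equation}

It follows that $\Re M>0$. Indeed, $\Re M\ge1/2$ for $y\ge1$. In the rectangle $0<y<1$, it is bounded below and has nonnegative boundary values on the real axis. The top contributes at least $y/4$ to its Poisson integral. By (\ref{Mbound}), the short sides contribute $O(ye^{E-cX})$, because the Poisson kernel vanishes linearly at the corners.

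Hence $|\Theta|<1$ above the axis. On the axis, $\Theta$ is analytic and unimodular, and it equals $1$ exactly at the active ranks. By (\ref{Mbound}) at $y=k/5$ and the maximum principle,
\begin{equation}
\label{Theta}
|\Theta(z)|\le e^{-k'y}\quad(0\le y\le k/5),\qquad k'=k-E/k.
\end{equation}
So $(\arg\Theta)'\ge k'$ on the axis, which proves the first claim.

For the second claim, take a smooth majorant or minorant $\chi$ of $1_I$, with $\int|\chi-1_I|\le C/k$ and $\int|\chi''|\le Ck$. Let $J(y)=\int\chi(x)(\Re M(z)-1)\dd x$. Then $J(0+)=\sigma^{-1}\sum a_r\chi(\theta_r)-\int\chi$. Harmonicity and (\ref{Theta}) give $|J''(y)|\le Ck/(e^{k'y}-1)$, and $J(1),J'(1)$ are exponentially small. Thus, $J(0+)=J(1)-J'(1)+\int_0^1yJ''\dd y=O(1/k)$.
\end{proof}

The next lemma is the core of the proof. Put $Y=(2\log^+(1/|D|))^{3/2}\in[0,\infty]$.

\begin{lemma}
\label{lem:local}
Under (H1) and (H2), the following hold on $[-10k,10k]$.

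\noindent(i) There is a number $Y_0$ such that $Y\ge Y_0+\frac{3\pi}2x-o(k)$, with equality up to $o(k)$ at some point of every unit interval.

\noindent(ii) Each step has one or two ranks, and successive steps are $(2\pi+o(1))\sigma/k$ ranks apart.

\noindent(iii) If $\sigma\asymp k^3$ and $\kappa=(\pi-\gamma k^3)/2$ is bounded away from zero, then all but a fraction $o(1)$ of the steps have two ranks.
\end{lemma}

\begin{proof}
We construct an envelope of the oscillation of $U$ (Parts 1--2), show that its phase shifts by half a period at most points (Parts 3--5), and then at all points (Part 6). Parts 7--8 solve for the envelope. A quantity is \emph{negligible} if it is $O(e^{-k^{1/3}})$.

\stage{Part 1. The size of $S$.} By (\ref{KT}), $\phi*|\Psi|(\theta_r)\le2e^{-B(\theta_r)}$. Comparing kernels as in the proof of Lemma \ref{lem:gap}, the part of $\Psi$ at distance $\asymp X$ from $x$ contributes at most $e^{y^2/2-cX^2}$ to $S(z)$. For $|y|\le k/4$, (\ref{Gbound}) gives $|D|\le e^{-k^2/5}$. So $\Psi$ is holomorphic there, $\Psi=e^{-2q}G(1+O(E/k^2))$, and $|\Psi|\le e^{k|y|-k^2/2+E}$. Shifting the remaining part of the convolution to height $y'\in[0,k/4]$ gives
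\[
|S(z)|\le e^{(y-y')^2/2+ky'-k^2/2+E}+e^{y^2/2-cX^2},\qquad y\ge y'.
\]
Take $y'=0$, $y-k$, and $k/4$ in turn. This bounds $\log|S|$ by $E$ for $|y|\le k$, by $k|y|-k^2+E$ for $k\le|y|\le5k/4$, and by $y^2/2-17k^2/32+E$ for $|y|\ge5k/4$.

List the real zeros of $S$ as $\dots\le\beta_i\le\beta_{i+1}\le\dots$. If $r$ is active, then $[\theta_{r-1},\theta_{r+1}]$ contains two zeros, since $s\ge0$ at integers. After reducing $k'$ by $E/k$, Lemma \ref{lem:gap} gives
\[
\delta_i:=2\pi-k'(\beta_{i+2}-\beta_i)\ge0.
\]
The Green function of the strip $|y|<k$ with a real pole $\beta$ is $-\log|\tanh(\pi(z-\beta)/4k)|$. It decreases in $|x-\beta|$, and its integral over $\beta$ is $\pi(k-|y|)$. Its sum over the $\beta_i$ is thus at least $k'(k-|y|)-C\log k$. The same holds for our rectangle, whose Green function is positive and differs by $O(e^{-c\log^2k})$. Subtracting this sum from the bound $E$, we obtain
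\begin{equation}
\label{Sbound}
|S(z)|\le e^{k|y|-k^2+E},\qquad|y|\le5k/4.
\end{equation}
We may also truncate (\ref{back}):
\begin{equation}
\label{back2}
U(x,t)=\int_{|y|\le5k/4}S(x+iy)\phi_{2-t}(y)\dd y+O(e^{-tk^2/2-k/3}),\qquad1<t<2.
\end{equation}
For $t\ge1+e^{-k}$, this follows from the bound for $|y|\ge5k/4$. On $1<t\le1+e^{-k}$, both $U$ and the integral vary by $O(e^{-k^2/2-k/3})$.

\stage{Part 2. Envelopes.} Put
\[
w_1(z)=e^{-ikz-k^2/2}G(z-ik),\qquad w_2(z)=e^{-ikz-k^2}S(z-2ik).
\]
They are bounded by $e^E$ for $0\le y\le k$ and $3k/4\le y\le2k$, respectively. Write $\tilde w(z)=\int_{|\eta|\le k^{1/4}}w(z+i\eta)\phi(\eta)\dd\eta$. By (\ref{Kdef}),
\begin{equation}
\label{match01}
e^{-ikz}\Theta(z)=e^{-B(z)}\tilde w_1(z)+\text{negligible},\qquad0.04k\le y\le0.2k.
\end{equation}
Next, consider $\Psi(z)-\int_{|\eta|\le1.1k}S(z+i\eta)\phi(\eta)\dd\eta$. It is $O(e^{-k^2/2-k/3})$ on the axis, by (\ref{Sbound}) and (\ref{back2}), and at most $e^{k|y|-k^2/2+E}$ for $|y|\le0.15k$. The maximum principle then gives, for $|y|\le0.13k$,
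\begin{equation}
\label{match12}
e^{k^2/2}\Psi(z)=e^{ikz}\tilde w_2(z+ik)+e^{-ikz}\overline{\tilde w_2(\bar z+ik)}+e^{k|y|}\cdot\text{negligible}.
\end{equation}

Let $L=\sqrt{\log k}$. From now on, the \emph{window} is $|x|\le2Lk$, shortened by $O(k)$ finitely many times. Suppose $w$ is holomorphic in a rectangle of height $\asymp k$ over the window, with $\log|w|\le k^{o(1)}$. Suppose also that $\log|w|\ge-k^{o(1)}$ at one point at distance $\asymp k$ from the boundary. Then:
\begin{itemize}
\item[(J)] The mean of $|\log|w||$ over the shortened rectangle is $k^{o(1)}$. At distance $\ge ck$ from the boundary, $w$ has $k^{o(1)}$ zeros. At such points that are at least $d\in[1,k]$ away from the zeros, $|w'/w|\le k^{o(1)}/d$ and $\log|w|\ge-k^{o(1)}$.
\end{itemize}
For the first statement, map the rectangle conformally onto a disc centered at the given point and use the sub-mean inequality. The distortion is $e^{O(L)}=k^{o(1)}$. The rest is the Poisson--Jensen formula.

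By (H2) and (\ref{match12}), $|w_2(z_*)|\ge e^{-E}$ at some $z_*$ within $k^{1/4}$ of $ik$. So (J) applies to $w_2$. At distance $\ge ck^{0.9}$ from its zeros, $\tilde w_2=w_2(1+O(k^{-1/2}))$. Now (\ref{match12}), with $y\approx-0.1k$, shows that (J) applies to $w_1$. In turn, (\ref{match01}) shows that it applies to $e^{-ikz}\Theta$.

\stage{Part 3. There are few irregularities.} By (J), $v=\log|S|+k^2-k|y|$ has mean modulus $k^{o(1)}$. Pair its Laplacian with a nonnegative cutoff $\chi$, smooth at scale $k$:
\[
\sum_{S(z)=0}\chi(z)=\frac k\pi\int\chi(x)\dd x+O(k^{o(1)}).
\]
A Riemann sum gives $\sum\chi(\beta_i)(2\pi-\delta_i)=2k'\int\chi\dd x+O(1)$. Therefore, over the window,
\begin{equation}
\label{defects}
\sum\delta_i+\#\{\text{zeros of }S\text{ with }0<|y|\le1.2k\}\le k^{o(1)}.
\end{equation}
In particular, the number $Z_I$ of zeros in a real interval $I$ satisfies $\pi Z_I=k|I|+O(k^{o(1)})$.

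Let $z_j=x_j+iy_j$ be the zeros of $\Theta$ with $y_j\le k/6$, and $P_j(x)=2y_j/|x-z_j|^2$. By (\ref{Theta}), $-\log|\Theta|-k'y$ dominates the sum of the Green functions with poles $z_j$. Taking normal derivatives,
\begin{equation}
\label{poisson}
(\arg\Theta)'(x)-k'\ge c\sum_{|x_j-x|\le k}P_j(x).
\end{equation}
Let $\Omega$ be the complement of the convex hulls of the clusters. On each component of $\Omega$, $\arg\Theta$ gains at most $2\pi$. Each cluster accounts for at least two zeros of $S$, and $|I\setminus\Omega|\le(Z_I+1)/\sigma\le k^{-1+o(1)}$. So the left side of (\ref{poisson}) has integral $k^{o(1)}$ over the part of $\Omega$ in the window. Each $P_j$ contributes at least $c\min(1,y_j)$. Hence $\sum\min(1,y_j)\le k^{o(1)}$.

Let $\Pi(z)=\prod_{y_j<1}(z-z_j)/(z-\bar z_j)$, taken over the window, and define
\begin{align*}
W_0&=e^{-ikz}\Theta/\Pi&&(0\le y\le0.15k),\\
W_1&=e^{-q(z)}w_1&&(0.05k\le y\le0.95k),\\
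W_2&=e^{2q(z-ik)-q(z)}w_2&&(0.88k\le y<2k).
\end{align*}
Call their zeros in these ranges \emph{exceptional}; there are $k^{o(1)}$ of them. By (\ref{match01}) and (\ref{match12}), on the overlaps and at distance $\ge ck^{0.9}$ from the zeros, these functions agree up to factors $1+O(k^{-1/2})$. We write $W$ for the function obtained by switching at $y=0.1k$ and $y=0.9k$.

On the axis, $e^{ikx}W_0(x)=e^{i\Phi(x)}$ with $\Phi$ real and $\Phi'\le(\arg\Theta)'$. By reflection, the conclusions of (J) hold for $W_0$ up to the axis. Since $W_0$ has no zeros with $y<1$, we get $|\Phi'-k|\le k^{o(1)}$.

\stage{Part 4. Good points.} Let $\varrho=k^{0.9}$, and let $\epsilon$ be $k^{-1/20}$ or $k^{-1/25}$. A real point is \emph{good} if, within distance $\varrho$ of it, there is no real part of an exceptional zero and $\sum\delta_i\le\epsilon$.

Near a good point, every $\beta_{i+2}-\beta_i$ is $(2\pi+o(1))/k$. Each active rank has two zeros within $1/\sigma$ of it, and successive active ranks are at most $2\pi/k'$ apart. Consequently, the zeros come in close pairs, one pair for each step, and each step has one or two ranks. Move the good point by $O(1/k)$ to the midpoint $x_*$ of a gap between steps. The pairs within $0.9\varrho$ of $x_*$ then lie within $C\epsilon/k$ of the points $c_l=x_*+(2l+1)\pi/k$. In the rest of the window, they are matched to these points with error $k^{-1+o(1)}$, by (\ref{defects}).

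Across each gap, $\arg\Theta$ gains exactly $2\pi$. So the left side of (\ref{poisson}) has integral at most $\delta_i+4k/\sigma$ over a gap, and $O(\epsilon)$ over all gaps within $0.9\varrho$ of $x_*$. It follows that $\Theta(x_*)=-1+O(\epsilon)$. It also follows that the zeros of $\Pi$ with $|x_j-x_*|\le\varrho/2$ lie above the hulls of two-rank steps, and that they satisfy
\begin{equation}
\label{tiny}
\sum y_j\le C\epsilon/\sigma.
\end{equation}
Indeed, $P_j$ has mass at least $c$ on the gaps unless $x_j$ lies in such a hull, and at least $c\min(1,\sigma y_j)$ in any case. Thus, $\Pi(z)=1+O(k^{-0.8})$ when $|x-x_*|\le\varrho/4$ and $z$ is at distance $\ge c/k$ from the two-rank steps. In particular, $e^{i\Phi(x_*)}=-1+O(\epsilon)$.

Write $S(z)=R(z)(2+2\cos k(z-x_*))$, so that $R(x_*)>0$. The function $\log|R|+k^2$ has mean modulus $k^{o(1)}$. Let $\chi$ be a cutoff at scale $k$, supported in $|z-x_*|\le k$ and equal to $1$ on $|z-x_*|\le k/2$. Representing $\chi\cdot(\log|R|+k^2)$ by its Laplacian gives, for $|z-x_*|\le k/4$,
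\[
\frac{R'(z)}{R(z)}=\sum_{S(\zeta)=0}\frac{\chi(\zeta)}{z-\zeta}-\sum_l\frac{2\chi(c_l)}{z-c_l}+O(k^{-1+o(1)}).
\]
Pairing the real zeros with the $c_l$, we obtain
\begin{equation}
\label{Rslow}
\Big|\frac{R'(z)}{R(z)}\Big|\le\frac{C\epsilon}{|y|+1/k}+k^{-0.9+o(1)}
\end{equation}
if also $|x-x_*|\le\varrho/4$ and $z$ is at distance $\ge1/k$ from the $c_l$.

By (J) and (\ref{Rslow}), $W$ is \emph{slowly varying} above $x_*$: for $0\le y\le2k-1/2$, its logarithm changes by $O(\epsilon\log k)$ over distances $O(\sqrt k)$. On the whole vertical segment, $|\log|W||$ and the variation of $\arg W$ are at most $k^{0.1+o(1)}$. Negligible terms are therefore $o(|W|)$ there.

\stage{Part 5. The phase shift at a good point.} With $z=x_*+ikt$, put
\[
\mathcal W(t)=e^{q(z)}W(z)\quad(0\le t\le1),\qquad\mathcal W(t)=e^{q(z)-2q(z-ik)}W(z)\quad(1<t\le2).
\]
Let $\vartheta(t)$ be its argument, continuous apart from jumps $O(k^{-1/2})$ at the two switches. Set $x(t)=x_*+(\vartheta(2)-\vartheta(t))/k$. Since $S(x_*)>0$, we have $e^{ikx(t)}\mathcal W(t)>0$. We claim that $U(x,t)>0$ whenever $x=x(t)+o(1/k)$ and $t_0:=(10k)^{-2}\le t\le2$.

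For $2-1/k\le t\le2$, we have $x=x_*+o(1/k)$. Then (\ref{back2}) and (\ref{Rslow}) give $U\sim2R(x_*)(1+e^{(2-t)k^2/2})$.

For $0.1<t\le2-1/k$, we have
\begin{equation}
\label{wave}
U(x,t)=2e^{-tk^2/2}\big(\Re[e^{ikx}\mathcal W(t)]+o(|\mathcal W(t)|)\big).
\end{equation}
For $t>1$, use (\ref{back2}) and express $S$ through $w_2$. For $0.9\le t\le1$, use (\ref{back}) and express $G$ through (\ref{match12}). For $0.1<t<0.9$, use (\ref{back}) and express $G$ through $w_1$. In each case, the identity $e^{\mp ky}\phi_\tau(y)=e^{\tau k^2/2}\phi_\tau(y\pm\tau k)$ produces two conjugate Gaussian averages of a slowly varying function. By (\ref{Gbound}) and (\ref{Sbound}), the parts more than $k^{1/4}\sqrt\tau$ from the centers $y=\mp\tau k$ are negligible multiples of $e^{-tk^2/2}$. This proves (\ref{wave}).

For $t_0\le t\le0.1$, we use that $\nu_1$ is the boundary value of $\Re K$. Shifting the contour to height $kt$,
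\[
\phi_t*\nu_1(x)=e^{tk^2/2}\Re\int\phi_t(\eta)e^{-ik\eta}K(x+\eta+ikt)\dd\eta.
\]
On $|\eta|\le k^{1/4}$, we have $K\sim2e^B\Theta/(1-\Theta)$, with $e^B\Theta\sim|\mathcal W(t)|e^{ik\eta-tk^2}$ and $\Theta=e^{ik\eta-tk^2}+o(1)$. The remainder is controlled by (\ref{Mbound}), and for $|\eta|\ge cX$ by $|K|\le e^{y^2/2+E}/y$. Expanding the geometric series gives
\[
U(x,t)\sim2|\mathcal W(t)|\sum_{j\ge1}e^{-j^2tk^2/2}>0,
\]
and the claim follows.

Since $e^{i\Phi(x(t_0))}=1+o(1)$, the point $x(t_0)$ is within $o(1/k)$ of a step. Around any step near $x_*$, the function $M$, rescaled by $k$, converges to $(1+e^{iw})/(1-e^{iw})$. The boundary measures of the positive harmonic functions $\Re M$ converge as well. Hence $\sum a_r\sim2\pi\sigma/k$ over the step, and one of its ranks has $a_r\ge\sigma/k$. For that rank and $t\le t_0$, the bound $\alpha_j\ge-1$ gives
\[
U(\theta_r,t)\ge e^{B(\theta_r)}\big[(1/k-2/\sigma)\phi_t(0)-2\big]>0.
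\]
Adjusting $x(t)$ by $o(1/k)$, we obtain a path as in Lemma \ref{lem:path}. Let $r_*$ be a rank nearest to $x_*$. Lemmas \ref{lem:count} and \ref{lem:path} give $V(r)=V(r_*)-1$. Each nearby step adds exactly $2$ to $V$, so $r$ belongs to the step immediately to the left of $x_*$. Therefore, $\vartheta(2)-\vartheta(0)=-\pi+o(1)$. The error is in fact $O(\epsilon)$, because $e^{i\Phi(x_*)}=-1+O(\epsilon)$. As $\Im[q(x+2ik)-2q(x+ik)]=-\gamma k^3$, we conclude that
\begin{equation}
\label{shift}
\arg W(x_*+2ik)-\arg W(x_*)=-2\kappa+O(\epsilon).
\end{equation}

\stage{Part 6. Every point is good.} Take $\epsilon=k^{-1/20}$. By (\ref{defects}), the points that are not good have measure at most $k^{0.95+o(1)}$. Cover the window by intervals $I=[x',x'']$ of length between $k^{0.95}$ and $k^{0.95+o(1)}$, whose endpoints are good midpoints.

Apply the argument principle to $W_0,W_1,W_2$ in three stacked rectangles over $I$, passing just below the zeros on the top edge. The two dividing lines may be placed anywhere inside the overlaps, at distance $\varrho$ from the zeros. Their contributions cancel up to $o(1)$, and so do those of the vertical sides, by (\ref{shift}). Thus,
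\begin{equation}
\label{argument}
2\pi\,\#\{\text{zeros enclosed}\}=\Phi(x'')-\Phi(x')-\pi Z_I+o(1).
\end{equation}
On the other hand, $\Theta=-1+o(1)$ at both endpoints, so the first and last components of $I\cap\Omega$ carry at most $\pi+o(1)$ of phase each. Hence
\[
\Phi(x'')-\Phi(x')\le\int_{I\cap\Omega}(\arg\Theta)'\dd x+2k|I\setminus\Omega|\le\pi Z_I+o(1),
\]
where we used $kZ_I/\sigma\le k^{-0.05+o(1)}$. So no zeros are enclosed. After moving the inner edges of the three ranges by $0.01k$, no exceptional zeros remain.

Now (J) gives $\Phi'=k+O(k^{-1+o(1)})$. The error in (\ref{argument}) is $O(\epsilon)$, since $e^{i\Phi}=-1+O(\epsilon)$ at both endpoints. Telescoping,
\[
\sum_{\beta_i\in I}\delta_i=2\pi Z_I-2k'|I|+O(\epsilon)\le k^{-1/20+o(1)}.
\]
Every point of the window is therefore good for $\epsilon=k^{-1/25}$ and the reduced ranges. Parts 4 and 5 apply everywhere, and (ii) follows.

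\stage{Part 7. The amplitude.} Use the variable $\zeta=z/k=\eta+it$ on the rectangle $|\eta|\le L+1$, $k^{-1/2}\le t\le2-k^{-1/2}$. Choose branches of the $\log W_j$ that agree up to $O(k^{-1/2})$ on the overlaps. Patch them with a partition of unity in $t$, and subtract the Cauchy transform of the resulting $\bar\partial$-derivative. This gives a holomorphic function $\mathcal L=\log W+O(k^{-1/3})$.

We have $\Re\mathcal L\le E$ everywhere and $\Re\mathcal L(z_*/k)\ge-E$. Comparison with inscribed discs shows that the hyperbolic density on the midline is at most $5/2$ for $|\eta|\le L$. By the Schwarz--Pick lemma,
\begin{equation}
\label{SP}
|\mathcal L(\zeta)-\mathcal L(z_*/k)|\le Ee^{5|\eta|/2}/d(\zeta),\qquad|\eta|\le L,
\end{equation}
where $d(\zeta)$ is the distance to the boundary. Consider the harmonic function
\[
\Im\mathcal L(\eta+i+it)-\Im\mathcal L(\eta+i-it)+2\kappa t,\qquad|\eta|\le L,\quad0\le t\le1-k^{-1/2}.
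\]
It vanishes on the bottom. On the top, it is $O(k^{-1/30})$, by (\ref{shift}) and slow variation. The Poisson kernel of the short sides is $O(e^{-\pi(L-|\eta|)})$ times the distance to the corners. By (\ref{SP}), the function is $O(e^{-L/4})$ for $|\eta|\le L/10$. Reflect it across $t=0$, differentiate in $t$, and integrate in $\eta$:
\begin{equation}
\label{mid}
\Re\mathcal L(\eta+i)=-\kappa_0-\kappa\eta+o(1),\qquad|\eta|\le L/11,
\end{equation}
for some $|\kappa_0|\le E$. By (\ref{match12}),
\[
D=2e^{-k^2/2}\Re\big[e^{ikx+q(x+ik)-q(x)}W(x+ik)(1+o(1))\big].
\]
Since $\Re q(x+ik)-q(x)=-\gamma k^3\eta/2$, the terms in $\gamma$ cancel. Thus, $D$ oscillates with amplitude $(2+o(1))\exp(-k^2/2-\kappa_0-\pi x/2k)$, and reaches this amplitude in every unit interval. This proves (i).

\stage{Part 8. Most steps have two ranks.} The harmonic function $\Re\mathcal L+t(\kappa_0+\kappa\eta)$ is $o(1)$ at $t=k^{-1/2}$, because $|W_0|=1$ on the axis. It is $o(1)$ at $t=1$ by (\ref{mid}). By (\ref{SP}) and the same Poisson estimate on $|\eta|\le L/11$, it is $o(1)$ for bounded $\eta$. Reflecting $\log|W_0|$ across the axis and taking the normal derivative,
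\begin{equation}
\label{chirp}
\Phi'(x)=k+\frac{\kappa_0+\kappa x/k+o(1)}k,\qquad|x|\le11k.
\end{equation}
Bound (\ref{tiny}) now holds on every interval of length $\varrho/2$. So $\Pi=1+o(k/\sigma)$ at a one-rank step, and $\Phi\in2\pi\mathbb Z+o(k/\sigma)$ there. (We keep in $\Pi$ only the zeros over the final window. The other factors change $\Phi'$ by $k^{-2+o(1)}$, which does not affect (\ref{chirp}).)

Fix $j\ge1$, and suppose $\{r\}$ and $\{r'\}$ are one-rank steps that are $j$ steps apart. Then (\ref{chirp}) and $\sigma\asymp k^3$ give
\[
r'-r=\frac{2\pi j\sigma}k-\frac{2\pi j\sigma}{k^3}\Big(\kappa_0+\kappa\frac{\theta_r}k\Big)+o(1).
\]
The left side is an integer. The right side is, up to $o(1)$, an affine function of $\theta_r/k$ whose slope is bounded away from zero and infinity. Hence $\theta_r/k$ lies in a bounded number of intervals of length $o(1)$. By (ii), these contain a fraction $o(1)$ of the steps. Applying this to $j=1,\dots,J$ shows that one-rank steps form a fraction at most $1/J+o(1)$, for every $J$.
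\end{proof}

\subsection*{A.3 Global bounds}

Let $\xi=2\sqrt N\arcsin\sqrt u\in[0,\pi\sqrt N]$. Then $\sigma=\frac12\sqrt N\sin(\xi/\sqrt N)$, so $|\mathrm d\sigma/\mathrm d\xi|\le1/2$. In local coordinates, $\xi-\xi(u_0)=x+O(x^2/\sigma)$.

\begin{lemma}
\label{lem:lower}
We have $Y\ge\sigma-C$ everywhere. Successive active ranks $r<r'$ satisfy $r'-r\le Cr^{1/3}$.
\end{lemma}

\begin{proof}
Suppose $\min(Y-\sigma)\to-\infty$ along a sequence of $n$. Let $u_0$ be a minimizer and $k^3=Y(u_0)\le\sigma$. Then $\sigma\to\infty$, so $k\to\infty$ by Lemma \ref{lem:basic}. Minimality gives $Y\ge k^3-|\xi-\xi(u_0)|/2$, so (H1) and (H2) hold. By Lemma \ref{lem:local}(i), $Y\le k^3-(3\pi/2-o(1))k$ somewhere near $x=-k$, a contradiction.

Thus, (H1) holds with $k^3=\sigma/2$ wherever $\sigma$ is large, and Lemma \ref{lem:gap} bounds the gaps there by $C\sigma^{2/3}$. Ranks with bounded $\sigma$ are within a bounded distance of the active ranks $1$ and $N$.
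\end{proof}

\begin{lemma}
\label{lem:upper}
Let $R$ be large, $N-R\ge\sqrt N$, and $w=\sigma(R/N)R^{1/6}$. Then $[R-w,R+w]$ contains at most $CR^{1/3}\log R$ active ranks.
\end{lemma}

\begin{proof}
For $0\le i\le m$, let
\[
I_i=\{r:\alpha_r\ne0,\ V(r)=i\},\qquad e_i=\sum_{r\in I_i}|\alpha_r|b_r,\qquad\psi_i(\rho)=n\int_0^1\frac{b_\rho e_i}g\dd u.
\]
Then $-s=\sum(-1)^i\psi_i$. As $\rho\to0$, $\psi_0\to\infty$ and the other $\psi_i$ stay bounded. By Descartes' rule, for any multiset $T$ of $j\le m$ points in $(0,N+1)$, there is a unique $P_T=\sum_{i\le j}(-1)^ic_i\psi_i$ with $c_0=1$ that vanishes on $T$. All its $c_i$ are positive.

\emph{The coefficients $c_i$, $i\ge1$, fall when a point of $T$ is removed or moved to the right.} To see this, write $T=T'\cup\{b\}$. Let $Q=\sum_{i=1}^j(-1)^{i-1}q_i\psi_i$, with all $q_i>0$, vanish on $T'$. Then $P_T=P_{T'}-\mu(b)Q$, where $\mu=P_{T'}/Q$ is continuous. Since $c_j>0$, we have $\mu>0$, which proves the first assertion. The function $\mu$ is injective, since otherwise $P_T$ would have $j+1$ zeros for some $b$. It is unbounded near $0$, so it decreases. This proves the second assertion.

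Let $\ell=\lceil CR^{1/3}\rceil$ with $C$ large, and $t=u/(1-u)$. Use the Hilbert norm $\|e\|^2=\int_0^1e^2t^\ell g^{-1}\dd u$, and put $\Xi=N^{-(\ell+1)/2}$. Note that $w,\ell=o(\min(R,N-R))$. Suppose $I_j\subset[R-w,R+w]$, and let $d_j$ be the distance from $e_j$ to the span of $e_0,\dots,e_{j-1}$. We show that
\begin{equation}
\label{dist}
d_j\ge\Xi R^{-C\ell}.
\end{equation}
Take a nonzero $e=\sum_{i\le j}(-1)^ic_ie_i$ orthogonal to that span. Since $t^\ell b_r$ is a positive multiple of $b_{r+\ell}$, the function $\sum(-1)^ic_i\psi_i$ has a zero in the convex hull of $\ell+I_{i-1}$ for each $i=1,\dots,j$. So we may take $c_0=1$. For $r=\min I_{i-1}$, Lemmas \ref{lem:count} and \ref{lem:lower} give $Z(r+\ell)\ge Z(r)+2\ge i$. These $j$ zeros are therefore obtained from the zeros of $s$ by removing some and moving the others to the right. Hence $0<c_j\le1$, and $d_j\ge\|e\|$.

Now $e=(1-u)^Np(t)$, where $p$ is a polynomial of degree at most $2R$ with $p(0)=1$. By Markov's inequality, $|p|\ge1/2$ on a subinterval of $[0,1/N]$ of length $c/(R^2N)$. Since $g\le C$, (\ref{dist}) follows.

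For integers $|r-R|\le3w$, (\ref{KT}) gives
\[
\|b_r\|^2\le\frac{\max_u(t^\ell b_r)}n\le\frac1n\Big(\frac{r+\ell}{N-r-\ell}\Big)^\ell\le\Xi^2R^{C\ell}.
\]
For complex $|\rho-R|\le2w$ and $r=\lfloor\Re\rho\rfloor$, Stirling's formula gives $|b_\rho|\le e^{CR^{1/3}}(b_r+b_{r+1})$. So $\|b_\rho\|\le\Xi R^{C\ell}$ on this disc. Expand $\rho\mapsto b_\rho$ in a Taylor series at $R$, and use $|\alpha_r|\le CR$. Each $e_j$ under consideration has norm at most $\Xi R^{C\ell}$ and lies within $2^{-J}\Xi R^{C\ell}$ of the span of the first $J$ Taylor coefficients.

Suppose there are $2J$ such vectors; then $J\le R$. The parallelepiped they span has volume at most $2^{-J^2}(\Xi R^{C\ell})^{2J}$. By (\ref{dist}), its volume is at least $(\Xi R^{-C\ell})^{2J}$. Hence $J\le C\ell\log R$. This bounds the gain of $V$ over $[R-w,R+w]$. By Lemma \ref{lem:count}, it also bounds the gain of $Z$, and thus the number of active ranks.
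\end{proof}

\subsection*{A.4 Proofs of the propositions}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $\mathcal I=[\xi_0,\pi\sqrt N(1-\log^{-3}N)]$, with $\xi_0$ a large constant. On $\mathcal I$, we have $\sigma\ge c\xi/\log^3\xi$. Limits below are taken as $\xi\to\infty$ in $\mathcal I$. They are uniform in $n$, because the lemmas apply to arbitrary sequences.

Within $\sqrt\xi$ of any $\xi\in\mathcal I$, there is a point where $Y\le\xi\log^6\xi$. Otherwise, Lemma \ref{lem:gap} with $k=\xi^{1/3}\log^2\xi$ would place at least $cR^{1/3}\log^2R$ active ranks in the interval of Lemma \ref{lem:upper}, where $R=Nu\asymp\xi^2$.

Put $\tau(\xi)=\xi\log^{10}(2+\xi)$ and define the lower envelope
\[
\underline Y(\xi)=\min_{\xi'}\big\{Y(\xi')+|\tau(\xi)-\tau(\xi')|\big\}.
\]
Then $\underline Y(\xi)\le2\xi\log^6\xi$ on $\mathcal I$, so any minimizer $\xi'$ satisfies $|\xi-\xi'|\le C\xi/\log^4\xi=o(\sigma)$. Put $k^3=Y(\xi')$. By Lemma \ref{lem:lower}, $\sigma/2\le k^3\le E\sigma$. Minimality gives $Y(\cdot)\ge k^3-|\tau(\cdot)-\tau(\xi')|$. Hence (H1) and (H2) hold at $\xi'$.

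Moreover, $|\xi-\xi'|\le2k$. If not, Lemma \ref{lem:local}(i) provides a point between them, at distance about $k$ from $\xi'$, where $Y\le k^3+Ck$. Since $\tau'\to\infty$, that point would improve on $\xi'$.

The same argument shows that the minimizers for all points of $[\xi,\xi+k]$ lie within $10k$ of $\xi'$. By Lemma \ref{lem:local}(i), $\underline Y=Y_0+\frac{3\pi}2x+o(k)$ on that interval. Thus, $\underline Y(\xi+k)-\underline Y(\xi)=(3\pi/2+o(1))k$. Summing these increments from $\xi_0$, where $\underline Y$ is bounded uniformly in $n$, gives
\begin{equation}
\label{law}
k^3\sim\underline Y(\xi)\sim\frac{3\pi}2\xi.
\end{equation}
For the ranks in part (ii) of the proposition, $\xi(r/N)\in\mathcal I$ and $k\sim k_{n,r}$. So part (ii) follows from Lemma \ref{lem:local}(ii).

There are boundedly many ranks to the left of $\mathcal I$. To its right, Lemma \ref{lem:upper} allows $O(N^{1/6}\log N)$ active ranks per unit of $\xi$ on average, apart from the last $O(\sqrt N)$ ranks. This is $o(N^{2/3})$ in total. Inside $\mathcal I$, steps occur at rate $(1+o(1))k/2\pi$ per unit of $\xi$. The number of steps, and hence of pools, is therefore asymptotic to
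\[
\frac1{2\pi}\int_0^{\pi\sqrt N}\Big(\frac{3\pi\xi}2\Big)^{1/3}\dd\xi=\frac12\Big(\frac{81\pi^2}{128}\Big)^{1/3}N^{2/3}.
\]
Finally, if $\xi/\sqrt N\to\omega\in(0,\pi)$, then $\sigma\asymp k^3$ and $\gamma k^3\to3\pi\omega\cot\omega$. This limit equals $\pi$ for only one $\omega$. By Lemma \ref{lem:local}(iii), all but $o(N^{2/3})$ steps in $\mathcal I$ have two ranks, and the rest have one. This proves part (i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rate}]
Since $h^*/\lambda-1=-D/g$, part (ii) follows from (\ref{law}) and Lemma \ref{lem:local}(i).

For part (i), let $\Delta(r)=\sum_{j\ge r}\alpha_j$, so that $\Delta(0)=\Delta(n)=0$. We claim that $|\Delta(r)|\le Cr^{1/3}$. For bounded $\sigma=\sigma(r/N)$, this follows from Lemma \ref{lem:basic}. Otherwise, let $J$ be binomial with parameters $n$ and $r/N$. By Lemma \ref{lem:lower},
\[
|\mathbb E\Delta(J)|=\Big|n\int_{r/N}^1D\dd u\Big|\le Cn\int_0^1e^{-\sigma(u)^{2/3}/2}\dd u\le C.
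\]
Lemma \ref{lem:gap} with $k^3=\sigma/2$ gives $|\Delta(J)-\Delta(r)|\le C\sigma^{2/3}$ when $|J-r|\le\sigma k$. The opposite event contributes $O(1)$ to the expectation, by Bernstein's inequality and $|\alpha_j|\le C(\sigma+|j-r|)$. This proves the claim. Summation by parts now gives
\[
nv_r^*-\sum_{j=r}^N\frac1j=\sum_{j=r}^N\frac{\alpha_j}j=\frac{\Delta(r)}r-\sum_{j=r+1}^N\frac{\Delta(j)}{j(j-1)}=O(r^{-2/3}),
\]
and the harmonic sum is $\log(n/r)+O(1/r)$. For sharpness, a pool in $[C,n/2]$ near rank $r$ has at least $cr^{1/3}$ ranks. Across it, the prize is constant and $\log(n/r)$ changes by at least $cr^{-2/3}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:impl}]
We first show that $g\le CNu$, and that $u/g$ has bounded supremum and variation, uniformly in $n$. Each fixed $n$ satisfies such bounds because $a_1,a_N>0$, so let $n$ be large. By Lemma \ref{lem:basic}, $g\le a_1Nu+C(Nu)^2$ for $Nu\le1$, and hence $g\le CNu$ everywhere. Condition (\ref{KT}) for $r=1$ gives $\int_0^1(a_1+Cy)^{-1}\dd y\le C$, so $a_1\ge c$. Similarly, $g\le a_N+CN(1-u)$ near $1$, and (\ref{KT}) for $r=N$ gives $a_N\ge c$.

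Where $Nu$ is bounded, $g/(Nu)$ is thus bounded below and has a bounded derivative in the variable $Nu$. Where $N(1-u)$ is bounded, the same holds for $g$ in the variable $N(1-u)$. Elsewhere, $g\ge1/2$. There, (\ref{Gbound}) with $k^3=\sigma/2$ and Cauchy's estimate give $|\mathrm dg/\mathrm d\xi|\le e^{-c\sigma^{2/3}}$, which has a bounded integral. This establishes the bounds.

The density of $F^*$ at upper quantile $u$ is $\lambda u/g$, and $\lambda\le e^{1-\bar H}$. So $\|f^*\|_\infty{\rm TV}(f^*)\le Ce^{-2\bar H}$, and $F^*\in\mathcal F(\bar H)$ once $\bar H$ exceeds a threshold independent of $n$. By (\ref{KT}), $\int h^*g(\cdot;{\bf p})\le\lambda$ for every ${\bf p}$. Since (\ref{foc}) is necessary for a symmetric equilibrium, (ii) follows.

For (i), suppose the opponents exert effort $\bar x$. An agent's expected prize, as a function of her output $y$, has derivative $f(y-\bar x)g(u)/(nu)$, where $u=1-F(y-\bar x)$. This is at most $C_1\|f\|_\infty$. Her marginal benefit of effort is therefore Lipschitz with constant $C_1\|f\|_\infty{\rm TV}(f)<c_0$, and her payoff is strictly concave. So (\ref{foc}) characterizes the symmetric equilibrium. By the entropy bound, its right side is at least $\lambda/n$.
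\end{proof}

\end{document}
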